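\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\CC{{\mathcal{C}}}
\def\res{\operatorname{res}\nolimits}
\def\Rad{\operatorname{Rad}\nolimits}
\def\stmodg{\mathbf{stmod}(kG)}
\def\Hom{\operatorname{Hom}\nolimits}
\def\homb{\operatorname{\underline{Hom}}\nolimits}
\def\Ext{\operatorname{Ext}\nolimits}
\def\bfp{{\mathbb F}_p}

\title{Blocks, filtrations and support varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The modules for a finite group $G$ whose varieties lie in a given line
$V$ form a thick subcategory $\CC_V$ of the stable module category.
Carlson and Rickard~\cite{CR} studied the indecomposable summands of
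this category, which they call ext-blocks. A block of the group algebra
may contain several of them. Their main theorem
\cite[Theorem 3.1]{CR} says that each block contains exactly one when
$V$ comes from a $G$-stable line in the variety of a normal elementary
abelian subgroup. In this paper we give a simpler proof of that
theorem.

The proof in~\cite{CR}, which is the only earlier one that we know,
represents the line by an element $u\in kG$ on which $G$ acts through a
character. It then connects the modules $P/uP$, for $P$ indecomposable
projective, by chains of stable maps. This requires computing their
syzygies, separately for $p=2$ and for $p$ odd, in order to connect
each module to its twists by powers of the character. It also requires
converting maps between projective modules into stable maps between
suitable twists.

We keep the element $u$ and the module $X=kG/kGu$ of Carlson and
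Rickard, but need no chains, twists or computations of syzygies. The
new point is to use the filtration of $kG$ by copies of $X$. A
decomposition of $\CC_V$ splits $X$, the splitting passes up the
filtration, and the result is a decomposition of $kG$ into two-sided
ideals. This adapts the classical proof that the simple modules in a
block are connected by extensions (see~\cite[Section 13]{Alp}), with
$X$ in place of the simple modules.

At the end we recall how the theorem determines the ext-blocks for an
arbitrary line.

\section{Block decompositions and filtrations}

Throughout, $G$ is a finite group, $k$ is an algebraically closed field
of characteristic $p>0$, and modules are finitely generated left
modules. We write $\homb$ for morphisms in the stable category
$\stmodg$. We shall use the standard isomorphisms
$$
\Ext^1_{kG}(M,N)\cong\homb(\Omega M,N),\qquad
\homb(N,\Omega M)\cong\homb(M,N)^*,
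$$
the second of which is Tate duality.

Let $\CC$ be a thick subcategory of $\stmodg$, and let the $\CC_i$ be
full subcategories closed under isomorphisms and finite direct sums.
Then $\CC$ is their \textbf{direct sum} if each of its objects is a sum
of objects of the $\CC_i$, and there are no nonzero stable maps from
$\CC_i$ to $\CC_j$ for $i\neq j$. If the $\CC_i$ are nonzero and cannot
be decomposed further, they are the \textbf{ext-blocks} of $\CC$. For a
block $B$ of $kG$, let $\CC\cap B$ consist of the objects of $\CC$ that
are stably isomorphic to $B$-modules. Then $\CC$ is always the direct
sum of the categories $\CC\cap B$.

A module $M$ is \textbf{filtered by $r$ copies} of $X$ if it has a
chain of submodules $0=M^0\subseteq\dots\subseteq M^r=M$ with every
$M^s/M^{s-1}\cong X$.

\begin{prop}\label{criterion}
  Suppose that a thick subcategory $\CC$ of $\stmodg$ contains a module
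  $X$ such that
\begin{enumerate}
\item $kG$ is filtered by $r$ copies of $X$, for some $r$,
\item no nonzero endomorphism of $X$ factors through a projective
  module, and
\item $\homb(X,M)\neq0$ for every nonprojective module $M$ in $\CC$.
\end{enumerate}
  Then the ext-blocks of $\CC$ are the categories $\CC\cap B$, one for
  each block $B$ of $kG$.
\end{prop}

\begin{proof}
  Let $B$ be a block, with block idempotent $e$, and put $Y=eX$.
  Multiplying the filtration in (1) by $e$ shows that $B$ is filtered
  by $r$ copies of $Y$. So $Y$ is nonzero, and by (2) it is not
  projective. Hence $\CC\cap B\neq0$.

  Suppose that $\CC\cap B=\CC_1\oplus\CC_2$. Sorting the indecomposable
  summands of $Y$ gives a decomposition of modules $Y=Y_1\oplus Y_2$
  with $Y_i$ in $\CC_i$. Let $\{i,j\}=\{1,2\}$. By Tate duality
  $\Omega Y_i$ receives no nonzero stable map from $\CC_j$, so it lies
  in $\CC_i$ (as in \cite[Section 2]{CR}). This and (2) give,
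  respectively,
  \begin{equation}\tag{$*$}
  \Ext^1_{kG}(Y_i,Y_j)=0 \qquad\text{and}\qquad \Hom_{kG}(Y_i,Y_j)=0.
  \end{equation}
  By the long exact sequences, $(*)$ remains true when $Y_i$ and $Y_j$
  are replaced by modules filtered by copies of them.

  It follows by induction on $s$ that a module $M$ filtered by $s$
  copies of $Y$ has the form $M_1\oplus M_2$, with $M_i$ filtered by
  $s$ copies of $Y_i$. Indeed, the case $s=0$ is trivial, and for $s>0$
  there is an extension
  $$
  0\to N_1\oplus N_2\to M\to Y_1\oplus Y_2\to0
  $$
  with $N_i$ filtered by $s-1$ copies of $Y_i$. As
  $\Ext^1_{kG}(Y_i,N_j)=0$ for $i\neq j$, this is the direct sum of an
  extension of $Y_1$ by $N_1$ and one of $Y_2$ by $N_2$.

  In particular $B=B_1\oplus B_2$ as a left module, with $B_i$ filtered
  by $r$ copies of $Y_i$. Since $\Hom_{kG}(B_i,B_j)=0$ for $i\neq j$,
  right multiplications preserve both summands, so they are two-sided
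  ideals. But $B$ is a block, so one of them is zero, say $B_2$. Then
  $Y_2=0$, and for every $M$ in $\CC_2$ we get
  $\homb(X,M)=\homb(Y_1,M)=0$. By (3), $\CC_2=0$.
\end{proof}

\section{Stable lines for a normal elementary abelian subgroup}

In this section we apply Proposition~\ref{criterion} to prove the
theorem of Carlson and Rickard. As usual, $V_G(k)$ is the maximal ideal
spectrum of $\operatorname{H}^*(G,k)$ and $V_G(M)$ is the support
variety of $M$, which has a nonzero point exactly when $M$ is not
projective. Lines always pass through the origin, and $\CC_V$ is the
thick subcategory of modules with $V_G(M)\subseteq V$.

\begin{thm}\label{main}
  Let $E$ be a normal elementary abelian $p$-subgroup of $G$, let $V'$
  be a $G$-stable line in $V_E(k)$, and put $V=\res^*_{G,E}(V')$. Then
  the ext-blocks of $\CC_V$ are the categories $\CC_V\cap B$, one for
  each block $B$ of $kG$.
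\end{thm}

The statement in \cite{CR} also assumes that $V$ comes from no proper
subgroup of $E$. We shall not need this.

Let $J=\Rad(kE)$, and identify $k\otimes_{\bfp}E$ with $J/J^2$ by
$1\otimes x\mapsto x-1$. If $u_1,\dots,u_n\in J$ lift a basis of
$J/J^2$, then $kE$ is the truncated polynomial algebra on the $u_i$
with relations $u_i^p=0$. So any $u\in J\setminus J^2$ generates a
subalgebra $k[u]\cong k[t]/(t^p)$, over which $kG$ is free on either
side.

We use two standard facts about varieties, both of which also underlie
the proof in \cite{CR}.
\begin{enumerate}
\item[(A)] (Rank varieties \cite{Car,AS}; see
  \cite[Section 5.8]{BenII}.) One can identify $V_E(k)$ with $J/J^2$,
  compatibly with lines and with automorphisms of $E$, so that the
  following holds. For a $kE$-module $L$ and any $v\in J\setminus J^2$,
  the class of $v$ lies in $V_E(L)$ if and only if $L$ is not free over
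  $k[v]$.
\item[(B)] (Induction \cite[Proposition 8.2.4]{Ev} and restriction
  \cite[Theorem 3.1]{AS}.) For a $kE$-module $L$ and a $kG$-module $M$,
  \begin{align*}
  V_G(L^{\uparrow G})&=\res^*_{G,E}(V_E(L)),\\
  V_E(M)&=(\res^*_{G,E})^{-1}(V_G(M)).
  \end{align*}
\end{enumerate}
For odd $p$ the identification in (A) involves a Frobenius twist, which
takes $G$-stable lines to $G$-stable lines. From now on we regard $V'$
as a subspace of $J/J^2$.

The next lemma produces the element of \cite[Proposition 3.3]{CR}. As
there, the tool is Maschke's theorem.

\begin{lemma}\label{lift}
  There is an element $u\in J$ whose class spans $V'$ and which
  satisfies $u\,kG=kG\,u$.
\end{lemma}

\begin{proof}
  Let $N$ be the normal subgroup generated by the $p$-elements of $G$,
  and put $F=C_E(N)$, which is also normal in $G$. As $k^\times$ has no
  element of order $p$, the group $N$ fixes $V'$ pointwise. Hence
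  $V'\subseteq(k\otimes_{\bfp}E)^N=k\otimes_{\bfp}F$. Under
  conjugation, the surjection $\Rad(kF)\to k\otimes_{\bfp}F$ is a map
  of modules for $G/N$. This group has order prime to $p$, so the map
  splits. Thus $V'$ lifts to a line $ku$ that is stable under
  conjugation by $G$, and then $u\,kG=kG\,u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  With $u$ as in the lemma, let
  $$
  X=kG/kGu\cong kG\otimes_{k[u]}k.
  $$
  This module is induced from $L=kE/kEu$. If the class of $v\in J$ is
  not in $V'$, then $u,v$ extend to a lift of a basis of $J/J^2$, and
  so $L$ is free over $k[v]$. Thus $V_E(L)\subseteq V'$ by (A), and $X$
  is in $\CC_V$ by (B).

  A homomorphism $X\to M$ is given by the image $m$ of $1+kGu$, which
  can be any element with $um=0$. Right multiplication by $u^{p-1}$
  embeds $X$ in $kG$. Since projective modules are injective, the
  homomorphism factors through a projective module if and only if it
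  extends along this embedding, that is, if and only if
  $m\in u^{p-1}M$. Therefore
  \begin{equation}\tag{$**$}
  \homb(X,M)\cong\{m\in M: um=0\}/u^{p-1}M.
  \end{equation}
  We now check the three conditions of Proposition~\ref{criterion}.

  (1) The $k[u]$-module $k[u]$ is filtered by $p$ copies of $k$, and
  $kG\otimes_{k[u]}-$ is exact. So $kG$ is filtered by $p$ copies of
  $X$.

  (2) Lemma~\ref{lift} gives $uX=0$. So $u^{p-1}X=0$, and only the zero
  endomorphism of $X$ factors through a projective module.

  (3) If $M$ in $\CC_V$ is not projective, then $V_G(M)$ contains a
  nonzero point of $V$, so $V_E(M)$ contains a nonzero point of $V'$ by
  (B). By (A), $u$ has a Jordan block of size less than $p$ on $M$, and
  so $(**)$ is nonzero.
\end{proof}

\begin{rem}
  The stability of $V'$ is needed only for condition (2), since the
  rest of the proof works for any $u$ whose class spans $V'$. The
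  examples in \cite[Section 4]{CR} show that it cannot be omitted.
\end{rem}

\begin{rem}
  We assumed that $k$ is algebraically closed only in order to quote
  the facts about varieties, and these may be applied after extending
  scalars. So the proof works over any field of characteristic $p$, for
  a line spanned, as in \cite{CR}, by a point of $J/J^2\cong k^n$.
\end{rem}

\section{Arbitrary lines}

For completeness we recall how Carlson and Rickard pass from
Theorem~\ref{main} to any line $V$ in $V_G(k)$. Choose an elementary
abelian $p$-subgroup $E$ minimal subject to
$V\subseteq\res^*_{G,E}(V_E(k))$, and a line $V'\subseteq V_E(k)$ with
image $V$. Put
$$
H=\{g\in N_G(E): gV'=V'\},\qquad W=\res^*_{H,E}(V').
$$
The following theorem is due to Benson~\cite[Section 4]{Ben}. We give
it in the form used in \cite[Section 5]{CR}.

\begin{thm}\label{benson}
  Induction from $H$ to $G$ is an equivalence $\CC_W\to\CC_V$.
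\end{thm}

\begin{cor}[{\cite[Proposition 5.2]{CR}}]
  The ext-blocks of $\CC_V$ are the essential images under induction of
  the categories $\CC_W\cap b$, one for each block $b$ of $kH$.
\end{cor}

\begin{proof}
  The group $H$ normalizes $E$ and stabilizes $V'$, so by
  Theorem~\ref{main} the categories $\CC_W\cap b$ are the ext-blocks of
  $\CC_W$. The equivalence of Theorem~\ref{benson} carries them to the
  ext-blocks of $\CC_V$.
\end{proof}

\end{document}
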